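# A short proof of the minimal-speed theorem for the delayed monostable equation with unimodal birth function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasík, Kopfová, Nábělková and Trofimchuk proved that, up to a sharp bound on the delay, the equation $u_t=u_{xx}-u+g(u(t-h,x))$ with unimodal $g$ has a minimal wave speed and a unique monotone front for each admissible speed. We give a short, self-contained proof of the whole theorem, including uniqueness and sharpness. It uses no complex characteristic roots, Laplace transforms, asymptotic expansions, lower solutions or continuation in the speed. It also removes the Hölder condition at zero.

## 1. Introduction

A travelling wave $u=\phi(x+ct)$ of $u_t=u_{xx}-u+g(u(t-h,x))$, $h\ge0$, has a profile satisfying
$$
\phi''(t)-c\phi'(t)-\phi(t)+g(\phi(t-ch))=0,\qquad t\in\mathbb R. \tag{1}
$$
A *semi-wavefront* is a bounded positive solution with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$. A *monotone front* is a nondecreasing semi-wavefront with $\phi(+\infty)=\kappa$, the positive equilibrium. We assume the following.

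**(G)** The function $g:[0,\infty)\to[0,\infty)$ is continuous, and its fixed points are exactly $0$ and $\kappa>0$. For some $\theta\in(0,\kappa)$ it is nondecreasing on $[0,\theta]$ and nonincreasing on $[\theta,\infty)$. It is differentiable at $0$ and $\kappa$, with $g'(0)>1$ and $g'(\kappa)=-L<0$. Finally, $g(u)+Lu$ is nondecreasing on $[0,\kappa]$.

**Theorem.** *Assume (G), and define $h_*>0$ by $Lh_*e^{h_*+1}=1$. For each $h\in[0,h_*]$ there is $c_*=c_*(h)>0$ such that:*

*(a) for every $c\ge c_*$ there is a monotone front of speed $c$, and every semi-wavefront of speed $c$ is a translate of it;*

*(b) there is no semi-wavefront of speed $c<c_*$.*

*If $h>h_*$, there is no monotone front for any sufficiently large $c$, so no such $c_*$ exists.*

Part (b) also holds if unbounded profiles are admitted; see the remark in Section 3.

### Previous results

This is the main theorem of Hasík, Kopfová, Nábělková and Trofimchuk [1, Theorem 1.1]. They assume $\min_{[0,\kappa]}g'=g'(\kappa)$, which implies the last condition in (G). They also assume $|g'(u)-g'(0)|\le Cu^\gamma$ near $0$. The difficulty is that $g$ is not monotone and need not satisfy $g(u)\le g'(0)u$. Thus neither the monotone theory [2] nor the short uniqueness proof of [3] applies.

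The proof in [1] is the only one I know. It obtains the sign of a fundamental solution from the location of the complex characteristic roots and from Laplace asymptotics. It then raises the speed in small steps, using a multi-parameter upper solution and a lower solution taken from an auxiliary equation. It imports three further results:

- existence of fast fronts and a positive lower bound on the speeds [4];
- monotonicity and uniqueness of profiles [5];
- non-monotonicity of fast fronts when $h>h_*$ [6] (see also [7]).

### What is new

Our proof imports none of these results. Apart from basic real analysis, it uses only the maximum principle for second-order ordinary differential inequalities. There are four simplifications.

1. We rescale profiles so that the linear decay rate at $\kappa$ equals $1$. Then **a front is, without modification, a supersolution for every larger speed**.
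2. The Green function is a geometric series of explicit nonnegative terms. This gives its sign and a Harnack inequality at once.
3. Uniqueness and monotonicity follow together from this Harnack inequality. There is no distinction between pulled, pushed and noncritical fronts, and no Hölder condition is needed.
4. Sharpness follows by integrating the equation against $t^n$.

Several ideas are borrowed. Inverting the linearisation at $\kappa$ to obtain a monotone operator comes from [5]. Building an upper solution from a slower front comes from [2, 1], and the left inequality in (6) below is, up to scaling, in the proof of [1, Lemma 3.1]. Lemma 3 is a version of Weinberger's argument [8] as developed by Yagisita [9]. Section 4 combines the sliding method [10] with the classical use of Harnack's inequality in Liouville theorems. Related Volterra positivity arguments for linear second-order delay equations appear in [11].

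## 2. Normalisation and the Green function

Put
$$
\varepsilon(b)=1+Le^{bh}-b,\qquad b\ge0 .
$$
We have $\varepsilon(b)\le 0$ if and only if $L\le(b-1)e^{-bh}$. The right side has maximum $e^{-h-1}/h$ if $h>0$, and is unbounded if $h=0$. Hence **$\varepsilon$ has a zero exactly when $h\le h_*$**.

In Sections 2–4 we assume $h\le h_*$ and let $\nu>0$ be the first zero of $\varepsilon$. By convexity, $\varepsilon$ is strictly decreasing on $[0,\nu]$. So
$$
c=b/\sqrt{\varepsilon(b)} \tag{2}
$$
defines an increasing bijection from $[0,\nu)$ to $[0,\infty)$, and we use $b$ in place of $c$. Write $\varepsilon=\varepsilon(b)$ and $r=bh$. The substitution $\phi(t)=y(\sqrt\varepsilon\,t)$ turns (1) into
$$
Ay(t)=g(y(t-r)),\qquad Ay:=-\varepsilon y''+by'+y. \tag{3}
$$
Unless stated otherwise, fronts and semi-wavefronts now refer to (3).

A bounded solution $y\geq0$ of (3) lies in $W^{2,\infty}(\mathbb R)$. Indeed, $\varepsilon y'-by$ has bounded derivative, and every unit interval contains a point where $|y'|\le\sup y$. This bounds $y'$, and then $y''$. For $0\le y\le\kappa$ the bounds are uniform while $b$ stays away from $\nu$.

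Let $Dy=Ay+Ly(\cdot-r)$. Then $De^{zt}=P(z)e^{zt}$, where $P(z)=-\varepsilon z^2+bz+1+Le^{-rz}$. The definition of $\varepsilon$ says that $P(-1)=0$. Since $P(0)>0$ and $P(+\infty)=-\infty$, there is also a zero $\lambda>0$.

**Lemma 1.** *There is a function $N>0$ with $\int N=1/(1+L)$ such that:*

*(i) $y=N*Dy$ for all $y\in W^{2,\infty}$. Conversely, if $f$ is bounded and continuous, then $N*f\in C^2$ and $D(N*f)=f$.*

*(ii) If $f\ge0$ is bounded, then $w=N*f$ satisfies the Harnack inequality*
$$
-w\le w'\le\lambda w. \tag{4}
$$

*Proof.* Let
$$
G(t)=\frac{\min(e^{\lambda t},e^{-t})}{\varepsilon(1+\lambda)} .
$$
Both exponentials are annihilated by $D$, and $G'$ jumps by $-1/\varepsilon$ at $0$. Therefore $DG=\delta_0-m$ as distributions, where
$$
m(t)=\frac{L\,(e^{r-t}-e^{\lambda(t-r)})}{\varepsilon(1+\lambda)}\,\mathbf 1_{(0,r)}(t)\ge0 .
$$
Integrating over $\mathbb R$ gives $1-\int m=(1+L)\int G>0$. So the series
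$$
N=G+G*m+G*m*m+\cdots
$$
converges in $W^{1,1}$, with $DN=\delta_0$ and $\int N=1/(1+L)$. Since $D$ commutes with convolution, both identities in (i) follow. The function $N*f$ is $C^1$, and hence $C^2$ by its equation. Finally, the inequalities $-G\le G'\le\lambda G$ are preserved by convolution with nonnegative functions, which gives (ii). ∎

Define
$$
F(u)=\frac{g(u)+Lu}{1+L},\qquad Ty=(1+L)\,N*F(y(\cdot-r)).
$$
By (G), $F$ is a nondecreasing self-map of $[0,\kappa]$, with $F(u)>u$ on $(0,\kappa)$ and $F(u)<u$ for $u>\kappa$. The kernel $(1+L)N$ is a probability density. Thus $T$ is an order-preserving self-map of $C(\mathbb R,[0,\kappa])$. It commutes with translations, so it also preserves nondecreasing functions.

By Lemma 1, the bounded nonnegative solutions of (3) are exactly the bounded nonnegative fixed points of $T$, and
$$
y-Ty=N*\big(Ay-g(y(\cdot-r))\big)\qquad\text{for }0\le y\in W^{2,\infty}. \tag{5}
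$$

**Lemma 2.**

*(i) If $0\le y_1\le y_2\le\kappa$ solve (3), then $w=y_2-y_1$ satisfies (4). In particular, $w\equiv0$ or $w>0$.*

*(ii) Every semi-wavefront $\psi$ satisfies $\psi<\kappa$.*

*(iii) A nondecreasing solution $\phi:\mathbb R\to[0,\kappa]$ with $\phi(0)=\kappa/2$ is a monotone front.*

*(iv) Every monotone front satisfies $\phi'>0$ and*
$$
-\phi'\le\phi''\le\lambda\phi'. \tag{6}
$$

*Proof.* (i) Apply Lemma 1(ii) to $w=Ty_2-Ty_1$.

(ii) If $S=\sup\psi>\kappa$, then $\psi=T\psi$ gives $S\le\max_{[0,S]}F<S$. So $\psi\le\kappa$, and (i) makes the inequality strict.

(iii) The limits $\phi(\pm\infty)$ are fixed points of $F$, and $\phi>0$ by (i).

(iv) Apply (i) to $\phi(\cdot+s)-\phi$, divide by $s$, and let $s\downarrow0$. This gives (6), which forces $\phi'>0$ because $\phi'\not\equiv0$. ∎

## 3. The set of speeds

**Lemma 3.** *Let $\psi:\mathbb R\to[0,\kappa]$ be Lipschitz, with $T\psi\le\psi$, $\psi(-\infty)=0$ and $\liminf_{t\to+\infty}\psi(t)>0$. Then $\psi(+\infty)=\kappa$, and (3) has a monotone front.*

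*Proof.* The function $\bar\psi=\inf_{s\ge0}\psi(\cdot+s)$ is Lipschitz and nondecreasing. Since $T\bar\psi\le T\psi(\cdot+s)\le\psi(\cdot+s)$ for all $s\ge0$, we have $T\bar\psi\le\bar\psi$. Its limit at $+\infty$ is $\ell=\liminf_{t\to+\infty}\psi(t)>0$, and $F(\ell)\le\ell$. So $\ell=\kappa$.

For $\eta\in(0,1)$, iterate the map $y\mapsto(1-\eta)Ty+\eta\bar\psi$, starting from $\bar\psi$. The iterates form a decreasing sequence of nondecreasing functions. By (4), they have a common Lipschitz constant independent of $\eta$. Their limit satisfies
$$
y_\eta=(1-\eta)Ty_\eta+\eta\bar\psi,\qquad 0\le y_\eta\le\bar\psi .
$$
Thus $y_\eta(-\infty)=0$ and $|y_\eta-Ty_\eta|\le\eta\kappa$. Also $y_\eta(+\infty)\ge(1-\eta)y_\eta(+\infty)+\eta\kappa$, so $y_\eta(+\infty)=\kappa$.

Translate $y_\eta$ so that its value at $0$ is $\kappa/2$, and let $\eta\to0$. By Arzelà–Ascoli and dominated convergence, a subsequence converges to a fixed point of $T$. By Lemma 2(iii), this is a monotone front. ∎

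Let $B$ be the set of $b\in[0,\nu)$ for which (3) has a monotone front. By Lemmas 2(ii) and 3, it is also the set of $b$ for which (3) has a semi-wavefront.

**Step 1: if $b_0\in B$ and $b_0<b<\nu$, then $b\in B$.** Let $\phi$ be a monotone front for $b_0$, and put $\varepsilon_0=\varepsilon(b_0)>\varepsilon=\varepsilon(b)$. By (6), $\phi''\ge-\phi'$, and hence $\phi'(t-s)\le e^s\phi'(t)$ for $s\ge0$. With $A$ the operator for $b$, we get
$$
\begin{aligned}
A\phi(t)-g(\phi(t-bh))
&=(\varepsilon_0-\varepsilon)\phi''(t)+(b-b_0)\phi'(t)+g(\phi(t-b_0h))-g(\phi(t-bh))\\
&\ge(\varepsilon-\varepsilon_0+b-b_0)\,\phi'(t)-L\int_{b_0h}^{bh}\phi'(t-s)\,ds\\
&\ge\big[\varepsilon-\varepsilon_0+b-b_0-L(e^{bh}-e^{b_0h})\big]\,\phi'(t)=0 .
\end{aligned}
$$
The bracket vanishes by the definition of $\varepsilon(\cdot)$. By (5), $T\phi\le\phi$, and Lemma 3 gives $b\in B$.

**Step 2: $B$ is nonempty.** Let $M=\sup_{u>0}g(u)/u<\infty$. Choose $b>0$ so that the speed (2) satisfies $1+c^2/4\ge M$, and put $z=b/(2\varepsilon)$. Define
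$$
v(t)=\kappa-\frac{\kappa z}{1+z}e^{-t},\qquad
\psi(t)=\begin{cases}\dfrac{\kappa}{1+z}e^{zt},&t\le0,\\[2mm] v(t),&t\ge0.\end{cases}
$$
The two branches are tangent at $0$, so $\psi\in W^{2,\infty}$. The first is convex and $v$ is concave, so $\psi\ge v$ on $\mathbb R$.

For $t<0$ we have $A\psi(t)=(1+c^2/4)\psi(t)\ge M\psi(t-r)\ge g(\psi(t-r))$. For $t>0$,
$$
A\psi(t)-g(\psi(t-r))=D\psi(t)-(1+L)F(\psi(t-r))\ge Dv(t)-(1+L)\kappa=0 .
$$
By (5) and Lemma 3, $b\in B$.

**Step 3: $b_*=\inf B$ belongs to $B$.** Take $b_n\in B$ with $b_n\to b_*$, and monotone fronts $\phi_n$ with $\phi_n(0)=\kappa/2$. They are bounded in $W^{2,\infty}$, so a subsequence converges in $C^1_{\rm loc}$ to a solution of (3) for $b_*$. Lemma 2(iii) applies.

**Step 4: equation (1) has no semi-wavefront with $c\le0$.** If $\phi$ were one, put
$$
V(t)=\phi'(t)+|c|\phi(t)+\int_t^{t+|c|h}\phi(s)\,ds .
$$
By (1), $V'(t)=\phi(t-ch)-g(\phi(t-ch))<0$ near $-\infty$. By the mean value theorem, $V\to0$ along a sequence tending to $-\infty$. Hence $\phi'\le V<0$ near $-\infty$. This is impossible, since $\phi>0$ and $\phi(-\infty)=0$.

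Thus $B=[b_*,\nu)$ with $b_*>0$. Setting $c_*=b_*/\sqrt{\varepsilon(b_*)}$ proves (b) and the existence claim in (a).

**Remark (unbounded profiles).** Part (b) does not need boundedness. Step 4 did not use it. Suppose that a positive solution of (3) tends to $0$ at $-\infty$ and first reaches $\kappa$ at $t_0$. Let $\psi$ equal this solution up to $t_0$, and equal $\kappa$ afterwards.

Formula (5) still holds for $\psi$. Its residual is supported in $[t_0,\infty)$ and consists of a bounded function and a point mass at $t_0$. On $(-\infty,0]$, $N$ is a multiple of $e^{\lambda t}$, so $\psi-T\psi=Ce^{\lambda t}$ for $t\le t_0$. For $t\ge t_0$ we have $T\psi\le\kappa=\psi$, so $C\ge0$. Thus $T\psi\le\psi$, and Lemma 3 gives $b\in B$.

## 4. Uniqueness

Let $\phi$ be a monotone front and $\psi$ any semi-wavefront for the same $b$. Write $\phi_s=\phi(\cdot+s)$. By Lemmas 2 and 3, we have $\phi'>0$, $0<\psi<\kappa$ and $\psi(+\infty)=\kappa$. So
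$$
\psi(t)=\phi(t+\sigma(t))
$$
defines a continuous function $\sigma$. We must show that it is constant.

**Step 1: $\sup\sigma=\limsup_{t\to-\infty}\sigma(t)$ and $\inf\sigma=\liminf_{t\to-\infty}\sigma(t)$.**

If the first equality fails, then for all large $R$ the function $\sigma$ attains a maximum $s$ on $(-\infty,R]$. In this case put $(y_1,y_2)=(\psi,\phi_s)$. If the second fails, $\sigma$ attains a minimum $s$ there, and we put $(y_1,y_2)=(\phi_s,\psi)$. Take $R$ so large that $\psi\ge\theta$ on $[R,\infty)$.

In both cases $y_1\le y_2$ on $(-\infty,R]$, with equality somewhere, and $y_2\ge\theta$ on $[R,\infty)$. Since $F$ is nondecreasing on $[0,\kappa]$ and $g$ is nonincreasing on $[\theta,\kappa]$,
$$
F(y_1)-F(y_2)\le\tfrac{L}{1+L}\,(y_1-y_2)^+\quad\text{on }\mathbb R .
$$
From $y_i=Ty_i$ we get $\sup(y_1-y_2)^+\le\frac L{1+L}\sup(y_1-y_2)^+$. So $y_1\le y_2$ on $\mathbb R$, and Lemma 2(i) gives $y_1\equiv y_2$. Then $\sigma$ is constant, contrary to the assumed failure.

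Now put $\beta=\sup\sigma\in(-\infty,+\infty]$, choose $t_n\to-\infty$ with $\sigma(t_n)\to\beta$, and fix any real $s<\beta$.

**Step 2: $\sigma>s$ on $[t_n,t_n+r]$ for all large $n$.**

By (3) and (6),
$$
g(\phi(t))-\phi(t)=-\varepsilon\phi''(t+r)+b\phi'(t+r)+\int_t^{t+r}\phi'\le(\varepsilon+b+r)e^{\lambda r}\phi'(t).
$$
Since $g'(0)>1$, this and (4) give $\alpha\le\phi'/\phi\le\lambda$ near $-\infty$, for some $\alpha>0$. We now define a quotient $Q$ with $Q(t_n)\to0$.

- If $\beta=\infty$, let $Q=\phi_s/\psi$. For each $p>0$ and all large $n$, we have $\psi(t_n)\ge\phi_{s+p}(t_n)\ge e^{\alpha p}\phi_s(t_n)$. So $Q(t_n)\to0$.
- If $\beta<\infty$, let $Q=(\phi_\beta-\psi)/(\phi_\beta-\phi_s)$. Dividing numerator and denominator by $\phi_\beta$ gives, for large $n$,
$$
0\le Q(t_n)\le\frac{1-e^{-\lambda(\beta-\sigma(t_n))}}{1-e^{-\alpha(\beta-s)}}\longrightarrow0 .
$$

In both cases the numerator and the denominator of $Q$ satisfy (4), by Lemma 2(i). Hence $Q\le e^{(1+\lambda)r}Q(t_n)<1$ on $[t_n,t_n+r]$ for large $n$. In both cases $Q<1$ means $\psi>\phi_s$, that is, $\sigma>s$.

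**Step 3: $\sigma>s$ near $-\infty$.**

Fix $n$ with $\sigma(t_n)>s$ and $\psi\le\theta$ on $(-\infty,t_n]$. Let $k$ be so large that Step 2 applies to $t_k$ and $t_k+r<t_n$. Suppose that $a=\min_{[t_k,t_n]}\sigma\le s$.

Then $w=\psi-\phi_a$ is nonnegative on $[t_k,t_n]$, and positive on $[t_k,t_k+r]$ and at $t_n$. It vanishes at some point of $I=(t_k+r,t_n)$. Since $g$ is nondecreasing on $[0,\theta]$,
$$
-\varepsilon w''+bw'+w=g(\psi(t-r))-g(\phi_a(t-r))\ge0\quad\text{on }I .
$$
By the strong maximum principle, a nonnegative function that satisfies this inequality and has an interior zero vanishes identically on $I$. This contradicts $w(t_n)>0$. Letting $k\to\infty$, we obtain $\sigma>s$ on $(-\infty,t_n]$.

Since $s<\beta$ was arbitrary, $\liminf_{t\to-\infty}\sigma(t)=\beta$. By Step 1, $\inf\sigma=\sup\sigma$. So $\sigma$ is constant, which completes the proof of (a).

## 5. Sharpness of $h_*$

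Let $h>h_*$. Then $\varepsilon(b)$ is positive on $[0,\infty)$ and grows exponentially, so
$$
\bar c=\max_{b\ge0}\,b/\sqrt{\varepsilon(b)}<\infty .
$$
We show that (1) has no monotone front when $c>\bar c$.

For such $c$ we have $b+b^2/c^2<1+Le^{bh}$ for all $b\ge0$. Put $L_n=(1-1/n)L$. Then for some integer $n\ge3$,
$$
b+b^2/c^2<1+L_n(1+bh/n)^n\qquad\text{for all }b\ge0. \tag{7}
$$
Indeed, the right side increases with $n$ to $1+Le^{bh}$. For $n\ge3$, the sets where (7) fails are therefore compact and nested, with empty intersection. So one of them is empty.

Suppose that $\phi$ is a monotone front of (1), and let $y(t)=\kappa-\phi(ct)\ge0$. Translate $\phi$ so that $y(-h)$ is positive and so small that $g(\kappa-v)\ge\kappa+L_nv$ for $0\le v\le y(-h)$. Since $y$ is nonincreasing, (1) gives
$$
-c^{-2}y''(t)+y'(t)+y(t)+L_n\,y(t-h)\le0,\qquad t\ge0. \tag{8}
$$
Dropping the last term and using $y(+\infty)=0$, the maximum principle gives $y(t)\le y(0)e^{-\gamma t}$ for $t\geq 0$, where $\gamma>0$ solves $\gamma+\gamma^2/c^2=1$. By the mean value theorem, $y'$ also decays exponentially along a sequence tending to $+\infty$.

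We may therefore multiply (8) by $t^n$ and integrate by parts over $(0,\infty)$, with no boundary terms:
$$
\int_0^\infty t^n y(t)\left[1+L_n\Big(1+\frac ht\Big)^n-\frac nt-\frac{n(n-1)}{c^2t^2}\right]dt
+L_n\int_{-h}^0(t+h)^n y(t)\,dt\le0 .
$$
The bracket is positive by (7) with $b=n/t$. The last integral is positive because $y(-h)>0$. This contradiction completes the proof of the theorem. ∎
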